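\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\dd}{\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\on}{{\upharpoonright}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Opinion changes in the voter model]{Distribution of the number of opinion changes in the one-dimensional voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the law of the number $N_t$ of opinion changes of a given voter up to time $t$ in the voter model on $\mathbb Z$, a problem left open by Ben-Naim, Frachebourg and Krapivsky in 1996. For every $t$ and every initial density, the generating function of $N_t$ is the Fredholm determinant of an explicit Markov kernel. From this formula we derive the conjectured scaling form as a local limit theorem, identify the scaling function, and obtain both of its tails. We also show that, for each fixed $n$, the probability of exactly $n$ changes decays with the Derrida-Hakim-Pasquier exponent. The conjectured exponent for minority voters turns out to be correct above a critical minority density $0.2294\ldots$ and incorrect below it.
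\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\sigma_t\in\{\pm1\}^{\mathbb Z}$, $t\geq0$, be the voter model, in which each site copies the opinion of a uniformly chosen neighbor at rate one, cf.\ \cite{Li}. This process is also the zero-temperature Glauber dynamics of the Ising chain. We take the initial opinions independent with mean $m$, where by symmetry $m\in[0,1)$, and we set
\begin{equation}\label{par}
g:=1-m^2=\cos\pi a,\quad a\in[0,\tfrac12),\qquad \theta_\pm:=\tfrac18(1\mp2a)(3\mp2a),\qquad\theta:=\theta_+ .
\end{equation}
Derrida, Hakim and Pasquier \cite{DHP} found that a voter keeps the opinion $\pm$ up to time $t$ with probability of order $t^{-\theta_\pm}$. In particular $\theta=\frac38$ for $m=0$. This is one of the few exactly known persistence exponents, see the review \cite{BMS}. Rigorous sharp asymptotics for the Brownian version are due to FitzGerald, Tribe and Zaboronski \cite{FTZ}, and Dornic and Conte \cite{DC} expressed the scaled persistence probability through Painlev\'e VI.

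Persistence is the event $\{N_t=0\}$, where $N_t$ is the number of opinion changes at the origin during $[0,t]$. The full law of $N_t$ was first considered by Ben-Naim, Frachebourg and Krapivsky \cite{BFK}. They obtained the growth of $\E N_t$ and the value of $\E(-1)^{N_t}$, and left open the distribution and even its second moment. Heuristics and simulations led them to the following predictions.

\begin{conj}[{\cite[(11), (12), (25)]{BFK}}]\label{conj}\
\begin{enumerate}
\item[(i)] For $m=0$ one has $\PP(N_t=n)\approx t^{-1/2}\Phi(n/\sqrt t)$, where $\Phi(x)$ behaves like $x^{-1/4}$ as $x\downarrow0$ and has a Gaussian tail.
\item[(ii)] For $m>0$ the scaling function depends on the parity of $n$ and on the initial opinion. For even $n$ and initial opinion $\pm$ it behaves like $x^{2\theta_\pm-1}$ as $x\downarrow0$.
\end{enumerate}
\end{conj}

The computation in \cite{DHP} uses that a voter who never changes cuts the line into two independent halves, and this is lost when $N_t>0$. To our knowledge neither the existence of $\Phi$ nor a formula for it has been established. We settle these questions here.

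\subsection{Fredholm determinant formula}
Let $\Sigma:=\{u\neq0:|\arg u|\leq\frac{5\pi}8\}$, and let $\mathcal C$ be the boundary of $\Sigma\cap\{|u|\geq\epsilon\}$, oriented upwards. To a function $F$ which is analytic and bounded on $\Sigma\times\Sigma$ we attach the kernel
\begin{equation}\label{inv}
\langle F\rangle(r,s):=\frac1{(2\pi\im)^2}\int_{\mathcal C}\int_{\mathcal C}\e^{ur+vs}F(u,v)\,\frac{\dd u}u\,\dd v,\qquad r,s>0,
\end{equation}
which does not depend on $\epsilon>0$. Put $\beta:=\frac{1-z}{1+z}$. The region $\{z:\beta\in\Sigma\}$ contains the closed unit disk except for $\pm1$, and on this region we define
\begin{equation}\label{kern}
K_z:=\Big\langle\rho\,\Big(1-\tilde\rho+\frac{\tilde\rho\,y}{y+y'}\Big)\Big\rangle,\qquad
\rho:=\frac{\beta(1-y')}{\beta+y'},\quad\tilde\rho:=\frac{1-y}{1+\beta y},\quad y:=\sqrt{\frac u{u+2}},\quad y':=\sqrt{\frac v{v+2}} .
\end{equation}
Given a kernel $K$ and $t>0$, adjoin to $[0,t]$ a point $*$ of mass one. Extend $K$ to a kernel $\overline K$ on $[0,t]\cup\{*\}$ by $\overline K(r,*):=1-\int_0^tK(r,s)\,\dd s$ and $\overline K(*,\cdot):=\overline K(t,\cdot)$. With determinants defined by their Fredholm series, set
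\begin{equation}\label{Dpm}
\mathsf D_\pm(K,t):=\frac12\det\big(1-gK\on_{[0,t]}\big)\pm\frac1{2m}\det\big(1-g\overline K\on_{[0,t]\cup\{*\}}\big),
\end{equation}
where the second term is omitted if $m=0$. Our first result is exact.

\begin{theo}\label{main1} For all $t>0$ and $\beta\in\Sigma$,
\begin{equation}\label{exact}
\E\big[z^{N_t}\big]=\det\big(1-gK_z\on_{[0,t]}\big),\qquad \E\big[z^{N_t};\,\sigma_t(0)=\pm1\big]=\mathsf D_\pm(K_z,t).
\end{equation}
For $z\in[0,1)$ the kernel $K_z$ is the transition density of a Markov chain on $(0,\infty)$.
\end{theo}

\subsection{The scaling function}
For $\xi\in\Sigma$ let
\begin{equation}\label{limk}
\mathcal K_\xi:=\Big\langle\frac\xi{\xi+\sqrt{2v}}\,\frac{\sqrt u}{\sqrt u+\sqrt v}\Big\rangle,\qquad D_\pm(\xi):=\mathsf D_\pm(\mathcal K_\xi,1),\qquad \Phi_\pm(x):=\frac1{2\pi\im}\int\e^{x\xi}D_\pm(\xi)\,\dd\xi,
\end{equation}
where the last integral runs upwards along the two rays $|\arg\xi|=\frac{9\pi}{16}$. We write $\Phi:=\Phi_++\Phi_-$ and $D:=D_++D_-=\det(1-g\mathcal K_\xi\on_{[0,1]})$. For $\xi>0$, the function $\mathcal K_\xi(r,\cdot)$ is simply the density of $(\sqrt r|Z|+E/\xi)^2/Z'^2$, with independent standard normal $Z,Z'$ and standard exponential $E$. Our second result is the scaling form.

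\begin{theo}\label{main2} The functions $\Phi_\pm$ are real analytic on $(0,\infty)$ and $\Phi$ is a probability density. For every $\varepsilon>0$, uniformly in $n\geq\varepsilon\sqrt t$ as $t\to\infty$,
\begin{equation}\label{llt}
\sqrt t\;\PP\big(N_t=n,\ \sigma_t(0)=\pm1\big)=\big(1\pm(-1)^nm\big)\,\Phi_\pm\big(n/\sqrt t\,\big)+o(1).
\end{equation}
Moreover $(N_t/\sqrt t,\sigma_t(0))$ converges in law to a pair $(L,\sigma)$ with $\PP(L\in\dd x,\sigma=\pm1)=\Phi_\pm(x)\,\dd x$ and $\E[\e^{-\xi L};\sigma=\pm1]=D_\pm(\xi)$ for $\xi>0$.
\end{theo}

\begin{rem} All moments converge as well, by \eqref{expmom} below. Inserting the expansion
$\mathcal K_\xi(r,s)=\xi(2\pi(r+s))^{-1/2}-\frac1\pi\xi^2\arctan\sqrt{s/r}+\mathcal O(\xi^3)$
into the Fredholm series, we obtain the asymptotics of the second moment sought in \cite{BFK}:
\[
\E N_t\sim g\sqrt{t/\pi},\qquad\operatorname{Var}N_t\sim\Big(\frac g2-\frac{g^2\ln2}\pi\Big)t .
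\]
\end{rem}

\subsection{Tail asymptotics}
Our third result describes the tails of $\Phi$. Together with \eqref{llt} it proves Conjecture \ref{conj}(i), with the Gaussian tail in integrated form.

\begin{theo}\label{main3} For every $m\in[0,1)$ there is $\kappa\in(0,\infty)$ such that
\begin{equation}\label{left}
\Phi(x)=\frac\kappa{\Gamma(2\theta)}\,x^{2\theta-1}\big(1+o(1)\big),\qquad x\downarrow0 .
\end{equation}
Furthermore
\begin{equation}\label{right}
\ln\PP(L>x)=-\tfrac12x^2\big(1+o(1)\big),\qquad x\to\infty .
\end{equation}
\end{theo}

The same constant $\kappa$ appears in the regime of fixed $n$, which is not covered by \eqref{llt}.

\begin{theo}\label{main4} For every $n\geq0$ the limit $c_n:=\lim_{t\to\infty}t^\theta\,\PP(N_t=n)$ exists in $(0,\infty)$. As $n\to\infty$ we have $c_0+\dots+c_n\sim\kappa\,n^{2\theta}/\Gamma(1+2\theta)$.
\end{theo}

The proof shows that $t^\theta\E[z^{N_t}]$ has a positive limit for each $z\in[0,1)$. Thus the partial survival exponent of Majumdar and Bray \cite{MB} does not depend on the survival probability $z$ in this model, as they argued heuristically. We do not evaluate $\kappa$ or $c_n$ in closed form.

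For even $n$ the initial and final opinions agree, so Conjecture \ref{conj}(ii) is a statement about $\Phi_\pm$. Our last result tests it at the level of distribution functions. Here and below $\asymp$ means equality up to positive factors that depend only on $m$.

\begin{theo}\label{main5} Let $m_c:=(1-2^{-1/2})^{1/2}=0.5411\ldots$ For $0<x\leq\frac12$,
\begin{equation}\label{minor}
\int_0^x\Phi_-(s)\,\dd s\asymp\begin{cases}x^{2\theta_-},&0<m<m_c,\\ x^{2\theta_-}\ln\frac1x,&m=m_c,\\ x^{2\theta_++1},&m_c<m<1.\end{cases}
\end{equation}
\end{theo}

\begin{rem} Note that $\theta_-=\theta_++2a$ and that $m=m_c$ means $a=\frac14$. By \eqref{left} and \eqref{minor}, the predicted majority exponent is always correct. The predicted minority exponent fails once the minority density $\frac12(1-m)$ is less than $\frac12(1-m_c)=0.2294\ldots$ Informally, it is then cheaper to side with the majority for a time of order $t$, and to switch afterwards, than to remain in the minority throughout.
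\end{rem}

\subsection{Methodology and outline of paper}
Theorem \ref{main1} is proven in Section \ref{s2}. For a deterministic initial state, $\E[z^{N_t}]$ is a Pfaffian. We verify this by the backward equation method of \cite{TZ,GPTZ}; see \cite{TYZ} for the related multi-time structure of annihilating Brownian motions. The initial minority is an independent thinning of $\mathbb Z$, and averaging over it leaves a scalar determinant with parameter $g=\gamma(2-\gamma)$, $\gamma=1-m$, up to a rank one term. Reductions of this type go back to \cite{DHP,TW}. They were carried out for the GOE generating function in \cite{Di}, for the thinned real Ginibre ensemble in \cite{BB}, and for a general class of kernels in \cite{FTZ}. In our case the reflection symmetry of the problem also removes the usual square root.

Section \ref{s3} contains kernel estimates for complex $z$ and the proof of Theorem \ref{main2}. Theorems \ref{main3}, \ref{main4} and \ref{main5} follow in Sections \ref{s4} and \ref{s5}. There we treat the determinant probabilistically, following Kac \cite{Ka} and \cite{FTZ}. Our chain is not a random walk, but at large scales its logarithm is close to the walk with hyperbolic secant steps which occurs in \cite{DHP,FTZ}. The facts we need about this walk are collected in Appendix \ref{app}. Throughout, $c,C>0$ denote constants that depend only on $m$.

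\section{Proof of Theorem \ref{main1}}\label{s2}

We use the graphical construction. Start a walker on each bond $b\in\mathbb Z+\frac12$, and let a walker at $x\pm\frac12$ jump to $x\mp\frac12$ whenever $x$ copies $x\pm1$. These are coalescing random walks. The sites which inherit the initial opinion of $x$ are those between the walkers started at $x\pm\frac12$. The \emph{walls}, i.e.\ the bonds between unequal opinions, form annihilating random walks, and $N_t$ counts their jumps across the origin. Since $N_t$ is dominated by a Poisson variable, the expectations in \eqref{exact} are entire in $z$.

\subsection{Deterministic initial states}
For $z\in\mathbb C$ define on $\ell^\infty(\mathbb Z+\frac12)$
\[
(\mathsf A\phi)(b):=\frac12\sum_\pm z^{\mathbf 1\{b\pm1=-b\}}\phi(b\pm1)-\phi(b),\qquad e_r:=\e^{r\mathsf A}1,\quad o_r:=\e^{r\mathsf A}\sgn,\quad h_r:=-\partial_re_r .
\]
The functions $e_r,h_r$ are even and $o_r$ is odd. Since $\mathsf A1$ and $\mathsf A\sgn$ are supported in $\{\pm\frac12\}$, the functions $e_r-1$, $o_r-\sgn$ and $h_r$ decay faster than exponentially, locally uniformly in $r$. We write $(\phi\wedge\psi)(b,b'):=\phi(b)\psi(b')-\psi(b)\phi(b')$.

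\begin{lem}\label{pf} Let $j\in\{0,1\}$. Suppose that $\sigma_0$ equals $+1$ outside a finite set and has walls $b_1<\dots<b_{2n}$. Then
\begin{equation}\label{pfaff}
\E\big[z^{N_t}\sigma_t(0)^j\big]=\Pf\big[1-G_t(b_i,b_k)\big]_{i<k},\qquad G_t:=\int_0^th_r\wedge o_r\,\dd r+j\,e_t\wedge o_t .
\end{equation}
The right hand side is unchanged if two equal entries are inserted in the ordered list $(b_i)$.
\end{lem}
\begin{proof}
Since $G_t(b,b)=0$, the last claim follows by subtracting the two corresponding rows and columns. We have $\partial_tG_t=(\mathsf A_b+\mathsf A_{b'})G_t+h_0\wedge\sgn$. Because $h_0=-\mathsf A1$ is supported in $\{\pm\frac12\}$, we also have $(h_0\wedge\sgn)(b,b')=h_0(b)+h_0(b')$ for $b<b'$. Hence $\partial_t(1-G_t)=(\mathsf A_b+\mathsf A_{b'})(1-G_t)$ for $b<b'$.

Each term of the Pfaffian $P$ is a product of such functions in disjoint pairs of variables. So $\partial_tP=\sum_i\mathsf A_{b_i}P$ at strictly ordered points, and when a jump makes two points equal, $P$ reduces to the Pfaffian without them. This is the backward equation for the left hand side of \eqref{pfaff}. At $t=0$ the entries are $(\sgn b_i\sgn b_k)^j$, so $P=\prod_i(\sgn b_i)^j=\sigma_0(0)^j$. Since $\mathsf A$ is bounded, bounded solutions are unique by induction on $n$.
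\end{proof}

\subsection{Averaging over the initial state}
Put $p:=\frac12(1-m)$ and $q:=1-p$, so that $g=4pq$. At first let the initial opinions be random in $\Lambda=\{-M,\dots,M\}$ only, and equal to $+1$ elsewhere. Order the index set $\Lambda\times\{-,+\}$ lexicographically, and regard functions of bonds as vectors through $(x,\pm)\mapsto x\pm\frac12$. Let $J$ be the block diagonal matrix with blocks $\bigl[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr]$ and set $\Omega_{ik}:=qJ_{ik}+p\sgn(k-i)$.

If $S$ is the set of sites with opinion $-1$, we may use the list $(x\pm\frac12)_{x\in S}$ in \eqref{pfaff}. The expansion $\Pf(qJ+pB)=\sum_Sp^{|S|}q^{|\Lambda\setminus S|}\Pf B_S$ then gives
\begin{equation}\label{avg}
\E\big[z^{N_t}\sigma_t(0)^j\big]=\Pf(\Omega-pG_t),\qquad\Pf\Omega=1 .
\end{equation}
Write $\bar\phi(x):=\frac12(\phi(x+\frac12)+\phi(x-\frac12))$, $\nabla\phi(x):=\phi(x+\frac12)-\phi(x-\frac12)$ and $\phi_\pm:=\phi(\pm(M+\frac12))$.

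\begin{lem}\label{form} For any two functions $\phi,\psi$ of bonds,
\[
\phi^\intercal\Omega^{-1}\psi=-2q\sum_{x\in\Lambda}\bar\phi(x)\nabla\psi(x)+\frac12(\phi_+-\phi_-)(\psi_++\psi_-)+\frac m2(\phi_++\phi_-)(\psi_+-\psi_-).
\]
\end{lem}
\begin{proof}
Let $\Omega f=\psi$. Taking differences of consecutive rows, we find
\[
f_{x,-}+f_{x,+}=-\nabla\psi(x),\qquad f_{x,+}+f_{x+1,-}=-q\big(\nabla\psi(x)+\nabla\psi(x+1)\big).
\]
Set $d_\pm:=f_{\pm M,\pm}+q\nabla\psi(\pm M)$. The second relation yields $\phi^\intercal f=-2q\sum\bar\phi\,\nabla\psi+\phi_+d_++\phi_-d_-$. Choosing $\phi=1$ and comparing with the first relation, we get $d_++d_-=m(\psi_+-\psi_-)$. The sum of the first and last row of $\Omega f=\psi$ reads $d_+-d_-=\psi_++\psi_-$. These two equations determine $d_\pm$ and give the claim.
\end{proof}

In particular the form vanishes if $\phi$ and $\psi$ have the same parity. Let $I=[0,t]$ if $j=0$ and $I=[0,t]\cup\{*\}$ if $j=1$, and put $h_*:=e_t$, $o_*:=o_t$. Then $G_t=HO^\intercal-OH^\intercal$, where the finite rank operators $H,O$ on $L^2(I)$ have columns $h_r$ and $o_r$. Since $H^\intercal\Omega^{-1}H=O^\intercal\Omega^{-1}O=0$, Sylvester's identity gives
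\[
\Pf(\Omega-pG_t)^2=\det(1-p\,\Omega^{-1}G_t)=\det\big(1+pH^\intercal\Omega^{-1}O\big)^2 .
\]
The squares can be removed: if $H$ is replaced by $\lambda H$, both square roots are polynomials in $\lambda$ which equal $1$ at $\lambda=0$. Now define
\begin{equation}\label{sumk}
K(r,s):=\frac12\sum_{x\in\mathbb Z}\nabla o_r(x)\,\bar h_s(x),
\end{equation}
a smooth kernel on $[0,\infty)^2$. Because $\frac12\sum_x\nabla o_r(x)=1$ and $e_t=1-\int_0^th_s\,\dd s$, the same formula with $r$ or $s$ equal to $*$ produces $\overline K$. By Lemma \ref{form}, uniformly in $r,s\in I$,
\[
\lim_{M\to\infty}p\,h_s^\intercal\Omega^{-1}o_r=-g\overline K(r,s)+m(1-m)\mathbf 1\{s=*\}.
\]
The left hand side of \eqref{avg} converges too, since $N_t$ and $\sigma_t(0)$ almost surely depend on finitely many initial opinions. For $j=0$ we obtain $\E[z^{N_t}]=\det(1-gK\on_{[0,t]})$.

For $j=1$ and $m>0$, let $\Pi$ be the rank one kernel $\mathbf 1\{s=*\}$. From $(1-g\overline K)1=m^2$ we see that
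\[
1-g\overline K+m(1-m)\Pi=(1-g\overline K)\big(1+\tfrac{1-m}m\Pi\big),
\]
so that $\E[z^{N_t}\sigma_t(0)]=m^{-1}\det(1-g\overline K)$. For $m=0$ this expectation vanishes by symmetry. We have thus proven \eqref{exact} with $K$ in place of $K_z$.

\subsection{Identification of the kernel}\label{ident}
Let $\omega:=\frac{1-y}{1+y}$, so that $\omega+\omega^{-1}=2(1+u)$, and define $\omega'$ from $y'$ in the same way. Then $\rho=\frac{(1-z)\omega'}{1-z\omega'}$ and $\tilde\rho=\frac{(1+z)\omega}{1+z\omega}$. Solving the resolvent equations of $\mathsf A$ we find, for $b>0$ and large $\Re u,\Re v$,
\[
\int_0^\infty\e^{-vs}h_s(b)\,\dd s=\rho\,\omega'^{\,b-1/2},\qquad\int_0^\infty\e^{-ur}o_r(b)\,\dd r=\frac{1-\tilde\rho\,\omega^{b-1/2}}u .
\]
We have $|\arg y|,|\arg y'|\leq\frac{5\pi}{16}$ on $\Sigma$. Hence for $\beta\in\Sigma$ these transforms have no poles in $\Sigma$ and can be inverted along $\mathcal C$, where $|\omega|$ and $|\omega'|$ are bounded by a constant less than one. Summing the geometric series in \eqref{sumk} and using $\frac{(1-\omega)(1+\omega')}{2(1-\omega\omega')}=\frac y{y+y'}$, we arrive at $K=K_z$.

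Finally let $z\in[0,1)$ and $b>0$. Then $e_r(b)$ is the probability that the reflected walk on $\{\frac12,\frac32,\dots\}$, started at $b$ and killed at rate $\frac12(1-z)$ while at $\frac12$, survives until time $r$. By recurrence, $s\mapsto h_s(b)$ is a probability density. Likewise $o_r(b)$ is the survival probability for the killing rate $\frac12(1+z)$. It increases in $b$, so $\frac12\nabla o_r$ is a probability distribution on $\mathbb Z$. Hence \eqref{sumk} is a Markov kernel, and Theorem \ref{main1} is proven.\qed

\section{Proof of Theorem \ref{main2}}\label{s3}

\subsection{Kernel estimates}
The density of $\sqrt r|Z|$ at $x$ has Laplace transform $\sqrt{2/u}\,\e^{-x\sqrt{2u}}$ in $r$. The density of the Brownian hitting time $x^2/Z'^2$ has Laplace transform $\e^{-x\sqrt{2v}}$. Integration over $x$ gives the description of $\mathcal K_\xi$ stated after \eqref{limk}, and also
\begin{equation}\label{K0}
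K^0(r,s):=\Big\langle\frac{\sqrt u}{\sqrt u+\sqrt v}\Big\rangle(r,s)=\frac1\pi\frac{\sqrt{r/s}}{r+s},\qquad\int_0^\infty K^0(r,s)s^\alpha\,\dd s=\frac{r^\alpha}{\cos\pi\alpha},\quad|\alpha|<\tfrac12 .
\end{equation}
Note that $K^0(r,s)\asymp s^{-1}\min(r/s,s/r)^{1/2}$.

\begin{lem}\label{est} Let $\beta\in\Sigma$ and $\ell:=\max(|\beta|^2,|\beta|^{-2})$. Then
\begin{equation}\label{e1}
|K_z(r,s)|\leq C\min\big(s^{-1},(\ell s)^{-1/2}\big)+C\min\big(s^{-1/2},s^{-3/2}\big).
\end{equation}
If $|\beta|\leq1$, then also
\begin{align}
|K_z(r,s)|&\leq CK^0(r+\ell,s),\label{e2}\\
|K_z(r,s)-K^0(r,s)|&\leq Cs^{-1}(\ell/r)^{1/8}\min(r/s,s/r)^{1/4}\qquad\text{for }r\geq\ell.\label{e3}
\end{align}
\end{lem}
\begin{proof}
Choose the radii $1/r$ and $1/s$ for the two contours in \eqref{inv}. Then each term $|u|^\alpha|v|^{\alpha'}$ in a bound for $|F|$ contributes $\mathcal O(r^{-\alpha}s^{-1-\alpha'})$ to $\langle F\rangle$, and a summand of $F$ which does not depend on $v$ contributes nothing.

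Let $F$ be the function in \eqref{kern}. On $\Sigma$ we have $|y|\asymp\min(1,|u|^{1/2})$ and $|1-y|\asymp(1+|u|)^{-1}$. In each of the sums $\beta+y'$, $1+\beta y$, $y+y'$ the two arguments differ by at most $\frac{15\pi}{16}$, so the modulus of the sum is comparable to the sum of the moduli. Hence $\rho,\tilde\rho,F$ are bounded and $|\rho/y'|\leq C|v|^{-1/2}$. We also use
\[
1-\rho=\frac{(1+\beta)y'}{\beta+y'},\qquad1-\tilde\rho=\frac{(1+\beta)y}{1+\beta y}.
\]

For $|\beta|\leq1$ it follows that
\begin{gather*}
|F|\leq C|v|^{-1/2}\min\big(\ell^{-1/2},|u|^{1/2}\big),\qquad|F-1|\leq C|v|^{1/2}\big(\ell^{1/2}+|u|^{-1/2}\big),\\
\Big|F-\frac{\sqrt u}{\sqrt u+\sqrt v}\Big|\leq C\big(|u|^{1/2}+|\ell v|^{1/2}\big).
\end{gather*}
The first line gives \eqref{e2}, which implies \eqref{e1} in this case. For $r\geq\ell$, the second line and \eqref{e2} bound $s|K_z-K^0|$ by $C(\ell/\min(r,s))^{1/2}$ and by $C\min(r/s,s/r)^{1/2}$ respectively. The geometric mean of these bounds with weights $\frac14,\frac34$ gives \eqref{e3}.

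For $|\beta|\geq1$ we have $|F|\leq C\min(1,|v|^{-1/2})$. Since $|1-\rho|\leq C|y'|$ and $|\tilde\rho y|\leq C/|\beta|$, we also have $|F-(1-\tilde\rho)|\leq C|v|^{1/2}+C|\ell v|^{-1/2}$. These two bounds give \eqref{e1}.
\end{proof}

Hadamard's inequality, applied to the Fredholm series, shows that
\begin{equation}\label{had}
|B(r,s)|\leq f_1(r)f_2(s)\quad\Longrightarrow\quad|\det(1-B)|\leq\sum_{n\geq0}\frac{n^{n/2}}{n!}\lambda^n\leq C\e^{C\lambda^2},\qquad\lambda:=\int f_1f_2 .
\end{equation}
By \eqref{e1} this applies to $gK_z$ and $g\overline K_z$ with $f_1=1$ and $\lambda\leq C\ln(2+t/\ell)$. Thus
\begin{equation}\label{subexp}
|\mathsf D_\pm(K_z,t)|\leq\exp\big(C\ln^2(2+t/\ell)\big),\qquad\beta\in\Sigma .
\end{equation}

\subsection{The limit $t\to\infty$}
Put $\beta=\xi/(2\sqrt t)$ with $\xi\in\Sigma$ fixed. The substitution $(u,v)\mapsto(u/t,v/t)$ in \eqref{inv} shows that $tK_z(tr,ts)\to\mathcal K_\xi(r,s)$. By \eqref{e2} the convergence is dominated by $C|\xi|s^{-1/2}$. So \eqref{had} gives
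\begin{equation}\label{c1}
\mathsf D_\pm(K_z,t)\to D_\pm(\xi),\qquad D(0+)=1 .
\end{equation}
Since $-\sqrt t\ln z\to\xi$, the continuity theorem for Laplace transforms shows that $(N_t/\sqrt t,\sigma_t(0))$ converges in law to a pair $(L,\sigma)$ with transforms $D_\pm$.

Next resample the single opinion $\sigma_0(0)$. This affects the process only until the walkers started at $\pm\frac12$ meet, which happens at an almost surely finite time. Hence $\sigma_0(0)$ is asymptotically independent of $(N_t/\sqrt t,\sigma_t(0))$. Since $(-1)^{N_t}=\sigma_0(0)\sigma_t(0)$, we get for $\xi>0$
\begin{equation}\label{c2}
\mathsf D_\pm(K_{-z},t)\to\pm mD_\pm(\xi).
\end{equation}
The map $z\mapsto-z$ replaces $\beta$ by $1/\beta$ and preserves $\ell$. So \eqref{subexp} and Vitali's theorem extend \eqref{c2} to the interior of $\Sigma$.

Now apply Cauchy's formula on the closed curve $|\arg\beta|=\frac{9\pi}{16}$, which surrounds $z=0$, and substitute $z\mapsto-z$ on the half where $|\beta|>1$. The result is
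\[
\sqrt t\;\PP\big(N_t=n,\sigma_t(0)=\pm1\big)=\frac1{2\pi\im}\int\Big[\mathsf D_\pm(K_z,t)+(-1)^n\mathsf D_\pm(K_{-z},t)\Big]\frac{z^{-n}}{1-\beta^2}\,\dd\xi,
\]
taken over the part $|\xi|\leq2\sqrt t$ of the rays in \eqref{limk}. There $|1-\beta^2|\geq c$ and $|z^{-n}|\leq\e^{-cx|\xi|}$ with $x=n/\sqrt t$. For each fixed $\xi$ we have $z^{-n}-\e^{x\xi}\to0$ uniformly in $x\geq\varepsilon$. As $t/\ell=|\xi|^2/4$, the bound \eqref{subexp} permits dominated convergence, and \eqref{llt} follows from \eqref{c1} and \eqref{c2}.

The same bound shows that $\Phi_\pm$ is real analytic. Summing \eqref{llt} over $n$ identifies $\Phi_\pm$ as the density of $(L,\sigma)$ on $(0,\infty)$. Finally $\PP(L=0)=\lim_{\xi\to\infty}D(\xi)=0$ by \eqref{Dreal} below, whose proof does not use this fact.\qed

\section{Proof of Theorems \ref{main3} and \ref{main4}}\label{s4}

\subsection{Real asymptotics - proof of Theorem \ref{main4}}
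Let $z\in[0,1)$, so that $\ell=\beta^{-2}$, and put $T:=t/\ell$. Let $(R_n)$ be the chain with kernel $K=K_z$ and let $\tau:=\min\{n\geq1:R_n>t\}$. Set $\delta:=\min(a,\frac18)$ if $a>0$ and $\delta:=\frac18$ if $a=0$. In this subsection all constants are uniform in $z$.

\begin{lem}\label{exit} There is $T_0\geq1$ such that $\sup_{r\leq t}\E_r\tau\leq CT^{\delta/2}$ for $T\geq T_0$.
\end{lem}
\begin{proof}
Let $\alpha=\delta/4$ and $\psi(r):=\min(\max(r/\ell,M),T^2)^\alpha$. For $M\ell\leq r\leq t$, \eqref{K0}, \eqref{e2} and \eqref{e3} give
\[
K\psi(r)\geq\psi(r)\Big(\frac1{\cos\pi\alpha}-CM^{-1/8}\Big)-CT^{2\alpha-1/2}.
\]
This is at least $\psi(r)+c$ if we fix $M$ large and then take $T_0$ large.

For $r\leq M\ell$ the function $\psi$ is at its minimum. By Section \ref{ident} and Jensen's inequality,
\[
\PP_r(R_1>s)\geq e_s(\tfrac12)\geq\e^{-C(1-z)\sqrt s},
\]
because the reflected walk spends an expected time $\mathcal O(\sqrt s)$ at $\frac12$. Taking $s=2M\ell$, we again get $K\psi(r)\geq\psi(r)+c$. Optional stopping now yields $c\,\E_r\tau\leq\sup\psi=T^{2\alpha}$.
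\end{proof}

\begin{prop}\label{real} There are numbers $C_*(z)\in(0,\infty)$ such that for $z\in[0,1)$ and $T\geq T_0$,
\begin{equation}\label{unif}
\E\big[z^{N_t}\big]=C_*(z)\,t^{-\theta}\exp\big(\mathcal O(T^{-\delta/2})\big).
\end{equation}
\end{prop}
\begin{proof}
Write $K_t$ for the restriction of $K$ to $(0,t]$. We have $\sum_{n\geq0}K_t^n1(r)=\E_r\tau$, so by Lemma \ref{exit} the operator $1-gK_t$ has an inverse of norm $\mathcal O(T^{\delta/2})$ on bounded functions. The determinant is positive, and the usual formula for its derivative with respect to an endpoint reads
\begin{equation}\label{der}
-t\,\partial_t\ln\det(1-gK_t)=w(t),\qquad w:=(1-gK_t)^{-1}\big[g\,tK(\cdot,t)\big].
\end{equation}
With $U$ from Lemma \ref{WH}, the function $w^0(r):=U(r/t)\mathbf 1\{r\leq t\}$ solves $w^0=g\,tK^0(\cdot,t)+gK^0w^0$ on $(0,t]$. Both $K$ and $K^0$ preserve constants, and therefore
\[
(1-gK_t)(w-w^0)=g\,t(K-K^0)(\cdot,t)+g(K-K^0)\phi,\qquad\phi:=w^0-U(0+).
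\]
Lemma \ref{WH} shows that $|\phi(s)|\leq C(s/t)^\delta$ for all $s>0$. For $\ell\leq r\leq t$, \eqref{e3} bounds the right hand side by $C(\ell/r)^{1/8}(r/t)^\delta\leq CT^{-\delta}$. For $r\leq\ell$ we estimate $K$ and $K^0$ separately by \eqref{e2} and \eqref{K0}, with the same result. Since $w^0(t)=U(1)=\theta$, we conclude that $w(t)=\theta+\mathcal O(T^{-\delta/2})$. Integration of \eqref{der} gives \eqref{unif}.
\end{proof}

With $\beta=\xi/(2\sqrt t)$ and large $\xi>0$, \eqref{unif} becomes $\xi^{2\theta}\E[z^{N_t}]=(2\beta)^{2\theta}C_*(z)\exp(\mathcal O(\xi^{-\delta}))$. Let $t\to\infty$. The upper and lower limits of $(1-z)^{2\theta}C_*(z)$ as $z\uparrow1$ then both lie within a factor $\exp(\mathcal O(\xi^{-\delta}))$ of the positive number $\xi^{2\theta}D(\xi)$. Since $\xi$ can be taken arbitrarily large, there is $\kappa\in(0,\infty)$ with
\begin{equation}\label{Dreal}
\lim_{z\uparrow1}(1-z)^{2\theta}C_*(z)=\kappa,\qquad\xi^{2\theta}D(\xi)=\kappa+\mathcal O(\xi^{-\delta}),\quad\xi\to+\infty .
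\end{equation}

The power series $t^\theta\E[z^{N_t}]$ have nonnegative coefficients and converge on $[0,1)$. By Vitali's theorem their coefficients converge, and $C_*(z)=\sum c_nz^n$. Karamata's theorem \cite[XIII.5]{Fe} and \eqref{Dreal} give the asymptotics of the partial sums. Also $c_0=C_*(0)>0$.

It remains to show that $c_n>0$. Consider the following event $\mathcal E$ of positive probability. The sites $-1,0,1,2$ start with the opinions $+1,(-1)^n,-1,+1$. Their only updates during $[0,1]$ are $n$ updates of $0$, each from the neighbor that disagrees with it, followed by an update of $1$ from $2$. On $\mathcal E$ we have $N_1=n$, the sites $-1$ and $2$ remain $+1$, and all four sites are $+1$ at time $1$. By monotonicity of the dynamics, imposing $\mathcal E$ on these four sites can only increase $\sigma_1$. Hence, for $t\geq1$ and since $m\geq0$,
\[
\PP(N_t=n)\geq\PP(\mathcal E)\,\PP\big(\sigma_s(0)=1\text{ for all }s\leq t\big)\geq\tfrac12\PP(\mathcal E)\,\PP(N_t=0).
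\]
This proves Theorem \ref{main4}.\qed

\subsection{Left tail - proof of \eqref{left}}
To reach the density we extend \eqref{Dreal} to complex $\xi$.

\begin{lem}\label{sector} $|D(\xi)|\leq|\xi|^{-2\theta+o(1)}$ as $\xi\to\infty$ in $\Sigma$.
\end{lem}
\begin{proof}
Let $\beta\in\Sigma$, $|\beta|\leq1$ and $T=t/\ell\geq1$. On $[0,t]$ put $K^1(r,s):=K^0(r,s)\mathbf 1\{r,s\geq\ell\}$ and $Q:=\sum_{n\geq1}(gK^1)^n$. We first bound $Q$. Let $\alpha=\frac1{16}$ and $\chi(r):=1-c'(r/\ell)^{-\alpha}$. Since $K^0(r,s)\asymp(rs)^{-1/2}$ for $s\leq\ell\leq r$, we can fix $c'\in(0,1)$ so small that $\int_0^\ell K^0(r,s)\chi(s)\,\dd s\geq0$ for all $r\geq\ell$. Then \eqref{K0} gives $K^1\chi\leq\chi-c(r/\ell)^{-\alpha}$ on $[\ell,t]$, and so $\sum_{n\geq0}(K^1)^n(\cdot/\ell)^{-\alpha}\leq C$ there. As $sK^0(r,s)\leq(s/r)^\alpha$, we obtain
\[
Q(r,s)\leq Cs^{-1}(s/\ell)^\alpha\,\mathbf 1\{s\geq\ell\}.
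\]

Now write $1-gK_z=(1-B)(1-gK^1)$ with $B:=g(K_z-K^1)(1+Q)$, and set
\[
f_1(r):=\min(1,\ell/r)^{1/8},\qquad f_2(s):=(\ell s)^{-1/2}\mathbf 1\{s<\ell\}+s^{-1}(s/\ell)^\alpha\mathbf 1\{s\geq\ell\}.
\]
By \eqref{e2} and \eqref{e3}, $|K_z-K^1|(r,s)\leq Cf_1(r)f_2(s)$ and $\int|K_z-K^1|(r,s)\,\dd s\leq Cf_1(r)$. Hence $|B(r,s)|\leq Cf_1(r)f_2(s)$. Since $\int f_1f_2\leq C$, \eqref{had} shows that $|\E[z^{N_t}]|\leq C\det(1-gK^1)$.

The last determinant depends only on $T$. As in \eqref{der}, we have $-t\,\partial_t\ln\det(1-gK^1)=tQ(t,t)$, and by monotone convergence this tends to $U(1)=\theta$ as $T\to\infty$. Thus $\det(1-gK^1)=T^{-\theta+o(1)}$. The lemma follows from \eqref{c1} with $T=|\xi|^2/4$.
\end{proof}

Let $\varepsilon=\delta/10$ and consider, on $\{|\xi|\geq1,\ 0\leq\arg\xi\leq\frac{5\pi}8\}$, the function
\[
\big(\xi^{2\theta}D(\xi)-\kappa\big)\,\xi^\delta\exp\Big(\frac{4\im}{5\pi}(\delta+\varepsilon)\ln^2\xi\Big).
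\]
By \eqref{Dreal} and Lemma \ref{sector} it grows at most polynomially and is bounded on the boundary. So it is bounded, by the Phragm\'en-Lindel\"of principle. On the ray $\arg\xi=\frac{9\pi}{16}$ this means $\xi^{2\theta}D(\xi)-\kappa=\mathcal O(|\xi|^{-\delta/100})$, and the same holds on the conjugate ray. Since $2\theta<1$, dominated convergence and Hankel's formula give, as $x\downarrow0$,
\[
x^{1-2\theta}\Phi(x)=\frac1{2\pi\im}\int\e^\xi x^{-2\theta}D(\xi/x)\,\dd\xi\to\frac\kappa{2\pi\im}\int\e^\xi\xi^{-2\theta}\,\dd\xi=\frac\kappa{\Gamma(2\theta)} .
\]

\subsection{Right tail - proof of \eqref{right}}
For the upper bound fix $\xi>0$ and take $\beta=-\xi/(2\sqrt t)$ with $t$ large, so that $z>1$. Formula \eqref{exact} holds with the kernel \eqref{sumk}. The only change in Section \ref{ident} is that $\rho$ now has a simple pole at $v_0=(z-1)^2/(2z)\sim\xi^2/(2t)$, with residue $\mathcal O(v_0)$. We move the $v$-contour across this pole onto the rays $|\arg v|=\frac{5\pi}8$. On these rays we still have $|\beta+y'|\asymp|\beta|+|y'|$, and hence $|F|\leq C\min(1,|\beta||v|^{-1/2})$. Thus
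\[
K(r,s)=K'(r,s)+f(r)\e^{v_0s},\qquad|K'(r,s)|\leq C\min\big(s^{-1},|\beta|s^{-1/2}\big),\qquad|f|\leq Cv_0 .
\]
The second summand has rank one. When a minor in the Fredholm series is expanded by columns, at most one column can therefore come from it. Hadamard's inequality then gives
\begin{equation}\label{expmom}
\E\big[\e^{\xi L}\big]\leq\limsup_{t\to\infty}\E\big[z^{N_t}\big]\leq\exp\big(\tfrac12\xi^2+C\ln^2(2+\xi)\big).
\end{equation}
Markov's inequality with $\xi=x$ proves the upper bound in \eqref{right}.

For the lower bound fix $\varepsilon\in(0,\frac12)$ and $x\geq1$, and let $X$ be the coalescing walker started at $\frac12$. Let $\mathcal B$ be the event that $X$ stays in $[-2x\sqrt t,2x\sqrt t]$ until time $t$ and crosses the origin more than $x\sqrt t$ times during $[\varepsilon t,t]$. Let $k$ be the number of coalescences involving $X$ during $[\varepsilon t,t]$.

During this period the two sites adjacent to $X$ inherit their opinions from at most $k+2$ initial sites, which are $\leq0$ for the left neighbor and $\geq1$ for the right neighbor. If the former all have opinion $+1$ and the latter $-1$, then every crossing of $X$ in this period changes the opinion at the origin. Hence $\PP(N_t>x\sqrt t)\geq\E[p^{k+2};\mathcal B]$.

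Until they meet $X$, the other walkers can be realized as a coalescing system independent of $X$. At time $\varepsilon t$ this system has density $\mathcal O((\varepsilon t)^{-1/2})$. On $\mathcal B$, each of the $k$ coalescences requires a different one of these particles to visit $[-2x\sqrt t,2x\sqrt t]$ by time $t$. So $\E[k\,|\,X]\leq Cx/\sqrt\varepsilon$ on $\mathcal B$, and by Jensen's inequality
\[
\PP(N_t>x\sqrt t)\geq\e^{-Cx/\sqrt\varepsilon}\,\PP(\mathcal B).
\]
After diffusive scaling, $X$ and its number of crossings converge to Brownian motion and its local time at zero. The local time gained in $[\varepsilon,1]$ has the law of $(\sqrt{1-\varepsilon}\,|Z|-\sqrt\varepsilon\,|Z'|)_+$, and Brownian motion leaves $(-2x,2x)$ by time $1$ with probability at most $2\e^{-2x^2}$. Therefore $\ln\PP(L>x)\geq-(1+o(1))\,x^2/(2-2\varepsilon)$ as $x\to\infty$. Letting $\varepsilon\downarrow0$ finishes the proof of Theorem \ref{main3}.\qed

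\section{Proof of Theorem \ref{main5}}\label{s5}

Let $m>0$. By scaling, $D_\pm(\xi)=\mathsf D_\pm(\mathcal K_1,t)$ with $t=\xi^2$, which we assume large. The product form \eqref{limk} shows that the chain with kernel $\mathcal K_1$ is
\[
R_n=A_nR_{n-1}+\eta_n .
\]
Here all $A_n,\eta_n$ are independent, $A_n$ has density $K^0(1,\cdot)$, and $\eta_n$ has the law of $E^2/Z^2$, so that $\PP(\eta>s)\asymp(1+s)^{-1/2}$.

Let $V(r):=\E_r[g^\tau]$ for $r\leq t$ and $V(r):=1$ for $r>t$. Define $V^0$ in the same way for the chain with $\eta_n=0$, whose kernel is $K^0$. Both functions are nondecreasing and $V\geq V^0$. By Lemma \ref{WH} we have $V^0(t)=1-m$ and $(V^0)'(r)\asymp t^{-a}r^{a-1}$ on $(0,t)$. The Schur complement at the point $*$ gives $\det(1-g\overline{\mathcal K}_1)=D(\xi)(1-V(t))$, and hence
\begin{equation}\label{Dminus}
D_-(\xi)=\frac{D(\xi)}{2m}\big(V(t)-V^0(t)\big).
\end{equation}

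\begin{lem}\label{diff} As $t\to\infty$ we have $V(t)-V^0(t)\asymp t^{-2a}I(t)$, where $I(t):=\int_1^ts^{2a-3/2}\,\dd s$.
\end{lem}
\begin{proof}
We begin with the upper bound. On $(0,t]$ we have $V-V^0=g\mathcal K_1(V-V^0)+f$, where
\[
f(r):=g\,\E\big[V^0(Ar+\eta)-V^0(Ar)\big]=g\int\PP(Ar\leq s<Ar+\eta)\,\dd V^0(s).
\]
Since $\int_0^sK^0(r,s')(s-s')^{-1/2}\,\dd s'=(r+s)^{-1/2}$, the probability in the integrand is at most $C(1+r+s)^{-1/2}$. Taking into account also the jump of $V^0$ at $t$, we get $f(r)\leq Ct^{-a}(1+r)^{a-1/2}$. As $g<1$, a first consequence is $V-V^0\leq Ct^{-a}$, and thus
\begin{equation}\label{Vb}
V(r)\asymp(r/t)^a,\qquad1\leq r\leq t .
\end{equation}
If $R_0=t$, then $R_n\geq t\e^{S_n}$ with $S_n:=\ln(A_1\cdots A_n)$. Using \eqref{green} we therefore find
\[
V(t)-V^0(t)\leq Ct^{-a}\sum_{n\geq0}g^n\,\E\big(1+t\e^{S_n}\big)^{a-\frac12}\leq Ct^{-\frac12}+Ct^{-a}\int_0^\infty(1+s)^{a-\frac12}\min\Big(\frac st,\frac ts\Big)^a\frac{\dd s}s\leq Ct^{-2a}I(t).
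\]

For the lower bound write instead $V-V^0=gK^0(V-V^0)+\tilde f$ with $\tilde f(r):=g\,\E[V(Ar+\eta)-V(Ar)]\geq0$. Since $sK^0(r,s)$ is symmetric, the Neumann series gives
\[
V(t)-V^0(t)=\tilde f(t)+\int_0^tU(r/t)\tilde f(r)\,\frac{\dd r}r .
\]
By \eqref{Vb} there is a constant $M$ such that $V(Mr)-V(r)\geq(r/t)^a$ for $1\leq r\leq t/M$. Restricting the expectation to the event $\{A\leq1,\ \eta\geq Mr\}$, we obtain $\tilde f(r)\geq cr^{-1/2}(r/t)^a$ for these $r$. As $U(x)\asymp x^a$, the integral is at least $ct^{-2a}I(t/M)\asymp t^{-2a}I(t)$.
\end{proof}

By \eqref{Dreal}, \eqref{Dminus} and Lemma \ref{diff}, for $\xi\geq2$ the function $\xi^{2\theta}D_-(\xi)$ is comparable to $\xi^{-4a}$, $\xi^{-1}\ln\xi$ or $\xi^{-1}$, according as $a<\frac14$, $a=\frac14$ or $a>\frac14$. In other words $D_-(1/x)$ is comparable to the right hand side of \eqref{minor}. For every $M\geq1$,
\[
D_-(M/x)-\e^{1-M}D_-(1/x)\leq\PP(L\leq x,\ \sigma=-1)\leq\e\,D_-(1/x).
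\]
Since $2\theta+1<2$, we have $D_-(M/x)\geq cM^{-2}D_-(1/x)$. Choosing $M$ to be a large constant proves \eqref{minor}.\qed

\appendix
\section{The hyperbolic secant random walk}\label{app}

The kernel $K^0$ is the transition density of $r\e^{S_n}$, where $(S_n)$ is the random walk with step density $(2\pi\cosh\frac x2)^{-1}$. For $g<1$, Fourier inversion of $g/(\cosh\pi k-g)$ gives
\begin{equation}\label{green}
\sum_{n\geq1}g^n\,\PP(S_n\in\dd x)=\frac{g\sinh((1-a)x)}{\pi\sin(\pi a)\sinh x}\,\dd x\leq C\e^{-a|x|}\,\dd x .
\end{equation}
For $0<x\leq1$ put $U(x):=\sum_{n\geq1}g^n(K^0\on_{(0,1]})^n(x,1)$. By definition $U=gK^0(\cdot,1)+gK^0\on_{(0,1]}U$.

\begin{lem}\label{WH} For every $g\in(0,1]$,
\begin{equation}\label{hyp}
U(x)=\theta\,x^a\,{}_2F_1\big(\tfrac14+\tfrac a2,\tfrac34+\tfrac a2;2;1-x^2\big).
\end{equation}
In particular $U(1)=\theta$, $U(x)\asymp x^a$ and $U(x)=x^a(c+\mathcal O(x))$. If $m>0$, then the function $V^0$ of Section \ref{s5} satisfies $V^0(r)=m\int_0^{r/t}U(x)\frac{\dd x}x$ for $r\leq t$, and $V^0(t)=1-m$.
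\end{lem}
\begin{proof}
Let $g<1$. For $\Re\alpha\geq0$ the Spitzer-Baxter identity \cite[XVIII.3]{Fe} states that
\[
W(\alpha):=1+\sum_{n\geq1}g^n\,\E\Big[\e^{-\alpha S_n};\,S_n>\max_{0\leq k<n}S_k\Big]=\exp\Big(\sum_{n\geq1}\frac{g^n}n\,\E\big[\e^{-\alpha S_n};\,S_n>0\big]\Big).
\]
By the definition of $U$ we have $W(\alpha)=1+\int_0^1x^{\alpha-1}U(x)\,\dd x$. The functions $W$ and $1/W$ are bounded and analytic in the right half-plane and continuous up to its boundary, $W(+\infty)=1$, and $W(\alpha)W(-\alpha)=(1-g/\cos\pi\alpha)^{-1}$ on $\im\mathbb R$. By Liouville's theorem these properties determine $W$. The reflection formula and Stirling's formula show that the following ratio has them, and Gauss's theorem turns it into a series:
\[
W(\alpha)=\frac{\Gamma(\frac{\alpha+a}2)\,\Gamma(1+\frac{\alpha-a}2)}{\Gamma(\frac\alpha2+\frac14)\,\Gamma(\frac\alpha2+\frac34)}=\sum_{n\geq0}\frac{(\frac a2-\frac14)_n(\frac a2-\frac34)_n}{n!\,(\frac{\alpha+a}2)_n}.
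\]
For $n\geq1$ insert $(n-1)!/(\frac{\alpha+a}2)_n=2\int_0^1x^{\alpha+a-1}(1-x^2)^{n-1}\,\dd x$. This proves \eqref{hyp} almost everywhere. It then holds everywhere, because the integral equation makes $U$ continuous on $(0,1]$. The case $g=1$ follows by monotone convergence. The series in \eqref{hyp} has positive coefficients of order $n^{a-2}$, and $1-(1-x^2)^n\leq x\sqrt n$. Since $a<\frac12$, this gives the stated behavior of $U$.

Finally let $m>0$ and kill the walk with probability $1-g$ before each step. Then $V^0(r)$ is the probability that the maximum $S^*$ of the killed walk exceeds $\ln(t/r)$. Splitting the path at its maximum gives $\PP(S^*\in\dd s)=\PP(S^*=0)\,U(\e^{-s})\,\dd s$ for $s>0$. Normalization forces $\PP(S^*=0)=1/W(0)=\sqrt{1-g}=m$, which proves the last claim.
\end{proof}

\end{document}
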